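\documentclass[a4paper,oneside]{article}
\usepackage[top=4cm,bottom=3.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\st}{st}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\inverse}{^{-1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
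\newtheorem{question}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphco}[alphthm]{Corollary}

\title{Monochromatic products in both orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the groups in which every finite colouring has a monochromatic
configuration $x,y,xy,yx$ with $xy\ne yx$: they are those that are not virtually
finite-by-abelian. This removes amenability from the non-commutative Schur Theorem
of Bergelson and McCutcheon. The result extends to any finite number of elements
with all their pairwise products, and rests on a corners theorem for random words.
\end{abstract}

\section*{Introduction}

\paragraph{Products, orders and colours.}
Schur's Theorem~\cite{schur} makes no real use of commutativity: however an
infinite group is finitely coloured, there are nontrivial $x,y$ such that $x,y,xy$
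have the same colour. Hindman's Theorem also survives, provided that the factors of
each product are written in a prescribed order~\cite[Theorem~5.8]{HS}.

In a non-abelian group, though, two elements have two products, and it is natural
to ask for both. Let us say that the pattern $x,y,xy,yx$ is \emph{partition
regular} in a group $G$ if every finite colouring of $G$ has a monochromatic
instance of it with $xy\ne yx$. The problem of deciding when this happens
originates in work of Bergelson and McCutcheon. The main results on it are the
following.
\begin{itemize}
\item The pattern is partition regular in every countable amenable group in which
  the elements with finitely many conjugates form a subgroup of infinite index,
  see~\cite{BM98}. The proof is based on the ergodic Roth Theorem of~\cite{BMZ}.
\item For a fixed number of colours, the pattern appears in all sufficiently
  quasirandom finite groups~\cite{BT}, and in fact in all finite groups of
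  sufficiently small commuting probability~\cite{sanders}.
\item Bowen~\cite{bowen} gave a combinatorial proof that every finite colouring of
  an amenable group has many monochromatic sets $\set{x,y,xy,yx}$, and obtained
  some extensions with more variables.
\item The ergodic Roth Theorem holds for measure-preserving actions of arbitrary
  countable groups~\cite{BM07}. However, a colouring of a non-amenable group need
  not give rise to any invariant measure.
\end{itemize}
The colouring theorems above all depend on an invariant mean, and say nothing
about a group whose amenable subgroups are virtually abelian. To our knowledge,
the problem was open already for the free group on two generators.

\paragraph{Results.}
We solve the problem for all groups. Amenability turns out to be irrelevant, and
the only obstruction is the evident algebraic one.

\begin{alphthm}\label{athm:groups}
For a group $G$, the following are equivalent.
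\begin{enumerate}[label=(\alph*)]
\item\label{a:alg} No subgroup of finite index of $G$ has finite commutator
  subgroup.
\item\label{a:two} The pattern $x,y,xy,yx$ is partition regular in $G$.
\item\label{a:many} For every $k$ and every finite colouring of $G$, there are
  $x_1,\ldots,x_k\in G$ such that the $k^2$ elements
  \begin{equation}\label{eq:pattern}
    x_i\quad(i\le k),\qquad x_ix_j\quad(i,j\le k,\ i\ne j)
  \end{equation}
  are distinct and have the same colour.
\end{enumerate}
\end{alphthm}

Groups that fail~\ref{a:alg} are amenable. Hence~\ref{a:many} holds in
\emph{every} non-amenable group, for instance in non-abelian free groups and in
$\mathrm{SL}_2(\mathbb Z)$. For $k=3$ it yields the configuration
\[
  x,\quad y,\quad z,\quad xy,\quad yx,\quad xz,\quad zx,\quad yz,\quad zy.
\]

The constants in the proof do not depend on the group, and this gives a counting
statement for finite groups. For the case $k=2$, see~\cite{sanders,bowen}.

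\begin{alphthm}\label{athm:finite}
For all $k,r$ there is $c>0$ such that, for every $r$-colouring of a finite group
$G$, at least $c\abs G^k$ tuples $(x_1,\ldots,x_k)\in G^k$
make~\eqref{eq:pattern} monochromatic.
\end{alphthm}

Inverses are not needed in the main construction, so it also applies to words.

\begin{alphco}\label{aco:words}
For every $k$ and every finite colouring of the finite binary words, there are
words $x_1,\ldots,x_k$ such that the words~\eqref{eq:pattern} are distinct and
have the same colour.
\end{alphco}

Behind these results lies a density theorem. Let $\nu$ be a probability measure on
a countable alphabet. A \emph{random word} of length $n$ is one with $n$
independent letters of law $\nu$. For a set $E$ of pairs of words, put
\begin{equation}\label{eq:density}
  d_N(E)\coloneqq\frac1{N^2}\sum_{a,b=1}^N\Prob\bigl((u_a,v_b)\in E\bigr),
\end{equation}
where $u_a,v_b$ are independent random words of lengths $a,b$.

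\begin{alphthm}\label{athm:corners}
For every $\delta>0$ there is $N$ such that, for every alphabet, every $\nu$ and
every $E$ with $d_N(E)\ge\delta$, there are $1\le a,b,d\le N$ with
\[
  \Prob\bigl((u,v),\ (uw,v),\ (u,wv)\in E\bigr)\ge\frac1N,
\]
where $u,v,w$ are independent random words of lengths $a,b,d$.
\end{alphthm}

For an alphabet with one letter, this is the Corners Theorem of Ajtai and
Szemer\'edi~\cite{AS}.

\paragraph{Methodology.}
Our argument has a parallel in the proof, by Di Nasso, Luperi Baglini, Mennuni, Ragosta and
Vegnuti~\cite{DLMRV}, that $x,y,x+y,y/x$ is partition regular in $\N$. They look
for the pattern among the quotients of blocks of an auxiliary sequence. The
colouring is pulled back to pairs of blocks, a Ramsey theorem for such pairs is
applied, and products then take care of themselves by telescoping.

A similar telescoping occurs with the partial products $z_n=g_1\cdots g_n$ of a sequence in
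a group. Given $i<j<n$ and any element $h$, we have
\[
  x=z_i\inverse z_j,\quad y=z_j\inverse z_n\,h\,z_i
  \qquad\Longrightarrow\qquad
  xy=z_i\inverse z_n\,h\,z_i,\quad yx=z_j\inverse z_n\,h\,z_j.
\]
If $u,w,v$ are the three blocks into which $i$ and $j$ cut $g_1\cdots g_n$, then
$y,yx,xy$ are the images of $(u,v),(uw,v),(u,wv)$ under the map
$(u,v)\mapsto vhu$. Thus Theorem~\ref{athm:corners} can take the place that the
Milliken--Taylor Theorem has in~\cite{DLMRV}.

To control the colour of $x$ as well, we iterate inside $h$. The difficulty is
that $(vhu)(vh'u)=v\,(h\,uv\,h')\,u$, so the inner problem depends on $uv$, while
the inner elements must be fixed before $u$ and $v$ are found. In
Section~\ref{sec:quot} we break this circle with a random element that serves many
values of $uv$ at once, at a cost independent of their number.

Theorem~\ref{athm:corners} is proved in Section~\ref{sec:corners}, with the
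nonstandard tools listed in Section~\ref{sec:loeb}. The proof adapts the
regularity approach to corners~\cite{RS,solymosi}, in the infinitary style
of~\cite{tao07}, to three transformations that do not all commute. The use of
random walks in place of invariant means in recurrence problems is due to
Furstenberg and Glasner~\cite{FG}. Section~\ref{sec:groups} contains the group
theory, which follows P.~M.~Neumann~\cite{PMN} and Tointon~\cite{tointon}, and
Section~\ref{sec:open} lists some questions.

\section{Quotients of products}\label{sec:quot}

In this section we take Theorem~\ref{athm:corners} for granted and carry out the
main construction. Throughout, $G$ is a monoid.

\begin{notation}
We write $\N=\set{1,2,\ldots}$ and $[n]=\set{1,\ldots,n}$. The length of a word
$u$ is $\abs u$. All probability measures on $G$ are supported on countable sets.
\end{notation}

\begin{defin}
Let $\chi$ be a colouring of $G$, let $t\in G$, and let $\theta$ be a probability
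measure on $G$.
\begin{enumerate}
\item A tuple $(x_1,\ldots,x_k)\in G^k$ is \emph{$t$-absorbing for $\chi$} if
  \[
    \chi(x_itx_j)=\chi(x_jtx_i)=\chi(x_j)\qquad\text{whenever }i<j.
  \]
\item A random tuple $(X_1,\ldots,X_k)$ is \emph{$\theta$-spread} if
  $X_i=A_i\xi_iB_i$ for some random elements $A_i,\xi_i,B_i$ of $G$, where
  $\xi_1,\ldots,\xi_k$ have law $\theta$ and the $k+1$ variables
  $\xi_1,\ldots,\xi_k$ and $(A_i,B_i)_{i\le k}$ are independent.
\end{enumerate}
\end{defin}

Only $t=1$ matters in the end, but the induction needs the other values. Spread
will be used to exclude degenerate solutions.

For a nonempty word $u=(g_1,\ldots,g_n)$ with letters in $G$, put
\[
  \pi_t(u)\coloneqq g_1\,t\,g_2\,t\cdots t\,g_n,
  \qquad\text{so that}\qquad \pi_t(uv)=\pi_t(u)\,t\,\pi_t(v).
\]

\begin{lemma}\label{lemma:junction}
Let $\theta$ be a probability measure on $G$, and let $J\subseteq G$ be finite and
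nonempty. There is a random element $W$ of $G$ with the following properties.
\begin{enumerate}
\item\label{j:spread} We have $W=\xi B$, with $\xi$ of law $\theta$ and
  independent of $B$.
\item\label{j:renewal} For each $t\in J$ there is a probability measure $\nu_t$ on
  $G$ such that $W$ has the law of $\pi_t(w)$, where
  $\Prob(\abs w=n)=2^{-n}$ for $n\in\N$ and, given the length, the letters of $w$
  are independent with law $\nu_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\dagger$ be a new symbol. Take independent variables
$\xi_0,\sigma_1,\xi_1,\sigma_2,\ldots$, where each $\xi_i$ has law $\theta$ and
each $\sigma_i$ is uniform on $J\cup\set\dagger$. If $\sigma_{n+1}$ is the first
occurrence of $\dagger$, set
\[
  W\coloneqq\xi_0\sigma_1\xi_1\cdots\sigma_n\xi_n.
\]
Point~\ref{j:spread} holds with $\xi=\xi_0$.

Now fix $t\in J$, and cut the infinite sequence at every $\sigma_i$ that belongs
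to $\set{t,\dagger}$. Let $g_1$ be the product of the terms before the first cut,
$g_2$ the product of those strictly between the first two cuts, and so on. The
$g_i$ are independent and have a common law $\nu_t$. The symbols at the cuts are
uniform on $\set{t,\dagger}$, and independent of each other and of the $g_i$. If
the first $\dagger$ is at the $n$-th cut, which has probability $2^{-n}$, then
$W=\pi_t(g_1,\ldots,g_n)$.
\end{proof}

In the next statement, it is essential that $c(k,r)$ does not depend on $J$, and
that the random tuple depends neither on $t$ nor on $\chi$.

\begin{thm}\label{thm:absorbing}
For all $k,r\in\N$ there is $c(k,r)>0$ with the following property. For every
monoid $G$, probability measure $\theta$ on $G$ and finite nonempty
$J\subseteq G$, there is a $\theta$-spread random $k$-tuple $X$ such that, for all
$t\in J$ and all $\chi\colon G\to[r]$,
\[
  \Prob(X\text{ is $t$-absorbing for }\chi)\ge c(k,r).
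\]
\end{thm}
\begin{proof}
We argue by induction on $k$. For $k=1$, take $X_1$ of law $\theta$ and
$c(1,r)=1$. Assume the statement for $k$, write $c\coloneqq c(k,r)$, and let $N$
be given by Theorem~\ref{athm:corners} for $\delta\coloneqq c/(4r^k)$. We show
that
\[
  c(k+1,r)\coloneqq\frac{c}{4N8^N}
\]
is as required.

Given $G,\theta,J$, let $W$ and $(\nu_t)_{t\in J}$ be as in
Lemma~\ref{lemma:junction}. Choose a finite $J'\subseteq G$ so large that, for all
$t\in J$ and $n\le2N$, a $\nu_t$-random word of length $n$ is mapped into $J'$ by
$\pi_t$ with probability at least $1/2$. Let $Y=(Y_1,\ldots,Y_k)$ be given by the
inductive hypothesis for $G,\theta,J'$. Let $L,R$ be two more copies of $W$, with
$W,L,R,Y$ independent, and set
\[
  X_0\coloneqq W,\qquad X_j\coloneqq L\,Y_j\,R\quad(j\in[k]).
\]
The tuple $X=(X_0,\ldots,X_k)$ is $\theta$-spread, by
Lemma~\ref{lemma:junction}.\ref{j:spread} and because $Y$ is.

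Fix $t\in J$ and $\chi\colon G\to[r]$. We write $\pi$ for $\pi_t$, and take random
words and $d_N$ with respect to $\nu_t$. For $y\in G^k$, let $E_y$ be the set of
pairs $(u,v)$ of nonempty words such that
\[
  y\text{ is $\pi(uv)$-absorbing for the colouring }
  g\mapsto\chi\bigl(\pi(v)\,g\,\pi(u)\bigr).
\]
For each fixed pair $(u,v)$ with $\pi(uv)\in J'$, the inductive hypothesis gives
$\Prob((u,v)\in E_Y)\ge c$. By the choice of $J'$, the expectation of $d_N(E_Y)$
is then at least $c/2$. Since $d_N\le1$, it follows that
\begin{equation}\label{eq:goody}
  \Prob\bigl(d_N(E_Y)\ge c/4\bigr)\ge c/4.
\end{equation}

Condition on $Y=y$, for some $y$ with $d_N(E_y)\ge c/4$. Split $E_y$ into $r^k$
classes according to the value of
\begin{equation}\label{eq:vector}
  \Bigl(\chi\bigl(\pi(v)\,y_j\,\pi(u)\bigr)\Bigr)_{j\in[k]},
\end{equation}
and pick a class $E$ with $d_N(E)\ge\delta$. Let $a,b,d\le N$ be given by
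Theorem~\ref{athm:corners}. By Lemma~\ref{lemma:junction}.\ref{j:renewal}, we may
write
\[
  R=\pi(u),\qquad L=\pi(v),\qquad W=\pi(w)
\]
for independent words $u,v,w$, whose lengths are $a,b,d$ with probability
$2^{-a-b-d}\ge8^{-N}$. So, with probability at least $8^{-N}/N$, the three pairs
$(u,v)$, $(uw,v)$, $(u,wv)$ lie in $E$.

We claim that, in this event, $X$ is $t$-absorbing for $\chi$. For distinct
$i,j\in[k]$ we have
\[
  X_j=\pi(v)\,y_j\,\pi(u),\qquad
  X_i\,t\,X_j=\pi(v)\,\bigl(y_i\,\pi(uv)\,y_j\bigr)\,\pi(u),
\]
so the conditions not involving $X_0$ say precisely that $(u,v)\in E_y$. Moreover,
\[
  X_0\,t\,X_j=\pi(wv)\,y_j\,\pi(u),\qquad X_j\,t\,X_0=\pi(v)\,y_j\,\pi(uw),
\]
and both have the colour of $X_j$, because~\eqref{eq:vector} is constant on $E$.
This proves the claim, and the theorem follows from~\eqref{eq:goody}.
\end{proof}

\begin{co}\label{co:mono}
Let $k,r\in\N$ and $K\coloneqq r(k-1)+1$. For every probability measure $\theta$
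on $G$ there is a $\theta$-spread random $K$-tuple such that, for each
$r$-colouring of $G$, with probability at least $c(K,r)$ some $k$ of its
coordinates make~\eqref{eq:pattern} monochromatic.
\end{co}
\begin{proof}
Apply Theorem~\ref{thm:absorbing} with $J=\set1$. Among $K$ coordinates, some $k$
share a colour. If the tuple is $1$-absorbing, their pairwise products have that
colour too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:finite}]
Let $\theta$ be uniform on $G$. The coordinates of a $\theta$-spread tuple are
then independent and uniform. By Corollary~\ref{co:mono} and the union bound, we
may take $c=c(K,r)/\binom Kk$.
\end{proof}

It remains to make the elements~\eqref{eq:pattern} distinct.

\begin{defin}\label{def:far}
A monoid $G$ is \emph{far from commutative} if, for every $\epsilon>0$, there are
a submonoid $H$ and a probability measure $\theta$ on $H$ such that
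\begin{enumerate}
\item every point has measure at most $\epsilon$, and
\item for all $a,b,a',b'\in H$ and independent $\xi,\xi'$ of law $\theta$, the
  elements $a\xi b$ and $a'\xi'b'$ commute with probability at most $\epsilon$.
\end{enumerate}
\end{defin}

\begin{pr}\label{pr:distinct}
Let $G$ be cancellative and far from commutative. For every $k$ and every finite
colouring of $G$, there are $x_1,\ldots,x_k\in G$ such that the
elements~\eqref{eq:pattern} are distinct and have the same colour.
\end{pr}
\begin{proof}
Let $r$ be the number of colours, $K$ as in Corollary~\ref{co:mono}, and
$0<\epsilon<c(K,r)/K^4$. Take $H,\theta$ as in Definition~\ref{def:far}, and apply
Corollary~\ref{co:mono} inside $H$, obtaining $X_i=A_i\xi_iB_i$ for $i\le K$.

Consider two different expressions among the $K^2$ of the form $X_i$ or $X_iX_j$
with $i\ne j$. We check that they take the same value with probability at most
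$\epsilon$. If they are $X_iX_j$ and $X_jX_i$, condition on $A_i,B_i,A_j,B_j$ and
use the second property of $\theta$. Otherwise, some index $i$ occurs in just one
of them. Once all variables other than $\xi_i$ are fixed, by cancellation at most
one value of $\xi_i$ gives equality, and we use the first property of $\theta$.

So the probability of any coincidence is at most $K^4\epsilon<c(K,r)$, and some
outcome of the event in Corollary~\ref{co:mono} has none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{aco:words}]
Let $H$ be the monoid of all binary words, and $\theta$ uniform on those of length
$n$. If $x$ is nonempty and $xy=yx$, then $x^my=yx^m$ for all $m$, so $y$ is a
prefix of $xxx\cdots$. Hence, given $a\xi b$ and $a',b'$, at most one value of
$\xi'$ makes $a'\xi'b'$ commute with $a\xi b$. Thus Definition~\ref{def:far} is
satisfied with $\epsilon=2^{-n}$, and Proposition~\ref{pr:distinct} applies.
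\end{proof}

\section{Some background on Loeb measures}\label{sec:loeb}

We collect here what is needed for Theorem~\ref{athm:corners}. Fix an
$\aleph_1$-saturated nonstandard universe, and write $\st$ for the standard part.
The following facts go back to~\cite{loeb}; see~\cite{DGL} for an exposition.

\begin{fact}\label{fact:loeb}
Let $m$ be an internal finitely additive probability measure on the internal
subsets of an internal set.
\begin{enumerate}
\item The function $\st\circ m$ extends to a complete, countably additive
  probability measure $\mu$, the \emph{Loeb measure}. The measurable sets are
  those that can be approximated in measure, from inside and from outside, by
  internal sets.
\item\label{loeb:lift} Every measurable function with values in $[-1,1]$ equals
  $\st\circ F$ almost everywhere, for some internal $F$ with $\abs F\le1$.
\item\label{loeb:int} If $F$ is internal and bounded by a standard number, then
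  $\int\st\circ F\,d\mu=\st\int F\,dm$.
\item\label{loeb:pres} If $V$ is an internal self-map and $m(V\inverse A)-m(A)$ is
  infinitesimal for all internal $A$, then $V$ is measurable and preserves $\mu$.
\end{enumerate}
\end{fact}

We also use \emph{overspill}: an internal subset of ${}^\ast\N$ with arbitrarily
large standard elements has an infinite one. Finally, we need von Neumann's Mean
Ergodic Theorem. Below, $\Ex_{i\in[M]}$ denotes the average over $i\in[M]$.

\begin{fact}\label{fact:met}
Let $S,T$ be commuting measure-preserving maps of a probability space, not
necessarily invertible, and let $f\in L^2$. As $M\to\infty$, the averages
$\Ex_{i,j\in[M]}f\circ S^iT^j$ converge in $L^2$ to the conditional expectation
of $f$ on the $\sigma$-algebra of sets invariant under both $S$ and $T$.
\end{fact}

Invariance is always meant up to null sets. The case of a single map is obtained
by letting $T$ be the identity.

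\section{Corners in random words}\label{sec:corners}

We now prove Theorem~\ref{athm:corners}. Suppose that it fails for some $\delta>0$.
We may take the alphabet to be $\N$. There is then a counterexample for every
$N\in\N$, hence by transfer there is an internal counterexample $(\nu,E)$ for an
infinite $N$. These data are fixed for the whole section.

Formula~\eqref{eq:density} defines an internal probability measure $d_N$ on the
pairs $\omega=(u,v)$ of words of hyperfinite length. Let $\mu$ be its Loeb
measure, so $\mu(E)\ge\delta$. Consider the following internal maps.
\begin{itemize}
\item $S$ deletes the last letter of $u$.
\item $T$ deletes the first letter of $v$.
\item $U$ moves the first letter of $v$ to the end of $u$.
\item $U\inverse$ moves the last letter of $u$ to the beginning of $v$.
\end{itemize}
Each of them does nothing if the letter in question does not exist.

Each map sends a pair of independent random words of given lengths to another such
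pair, shifting each length by at most $1$. Hence taking preimages changes $d_N$ by
at most $2/N$, and all four maps preserve $\mu$ by
Fact~\ref{fact:loeb}.\ref{loeb:pres}. The pairs in which both words have infinite
length form a set of full measure, closed under the four maps. On this set $U$ and
$U\inverse$ are inverse to each other and, for $i,j\in\N$,
\begin{equation}\label{eq:relations}
  S^iT^j=T^jS^i=T^{i+j}U^{-i}=S^{i+j}U^j.
\end{equation}
Indeed, each of these deletes the last $i$ letters of $u$ and the first $j$ of
$v$. Note that $U$ need not commute with $S$ or $T$.

Let $\mathcal A$ be the $\sigma$-algebra of $T$-invariant sets, and $\mathcal B$
that of $S$-invariant sets. Let $P$ be the conditional expectation on the
$U$-invariant sets, and $Q$ that on $\mathcal A\cap\mathcal B$.

\begin{lemma}\label{lemma:cells}
Let $A\in\mathcal A$ and $B\in\mathcal B$. For $i,j\in\N$ and almost all $\omega$,
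\begin{equation}\label{eq:cells}
  1_{A\cap B}(S^iT^j\omega)=1_A(U^{-i}\omega)\,1_B(U^j\omega).
\end{equation}
Consequently, $Q1_{A\cap B}=P1_A\cdot P1_B$.
\end{lemma}
\begin{proof}
By~\eqref{eq:relations} and invariance, almost everywhere
$1_A\circ S^iT^j=1_A\circ U^{-i}$ and $1_B\circ S^iT^j=1_B\circ U^j$. This
gives~\eqref{eq:cells}. Average it over $i,j\in[M]$ and apply
Fact~\ref{fact:met} to both sides.
\end{proof}

The next lemma is a variant of an argument familiar from the study of commuting
transformations, cf.~\cite{tao08,host}.

\begin{lemma}\label{lemma:box}
Let $\phi,p,q$ be measurable functions with values in $[-1,1]$, and assume that
$\Ex(\phi\mid\mathcal A\vee\mathcal B)=0$. Then
\[
  \Ex_{i,j\in[M]}\ \phi(S^iT^j\omega)\,p(U^{-i}\omega)\,q(U^j\omega)
\]
tends to $0$ in $L^4(\mu)$ as $M\to\infty$ in $\N$.
\end{lemma}
\begin{proof}
By two applications of the Cauchy--Schwarz inequality, the fourth power of this
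average is at most
\[
  \Ex_{i,i',j,j'\in[M]}\
  \phi(S^iT^j\omega)\,\phi(S^{i'}T^j\omega)\,
  \phi(S^iT^{j'}\omega)\,\phi(S^{i'}T^{j'}\omega).
\]
Since $S,T$ commute and preserve $\mu$, the integral of each term depends only on
$\abs{i-i'}$ and $\abs{j-j'}$. Put $\kappa_M(0)\coloneqq1$ and
$\kappa_M(i)\coloneqq2(1-i/M)$ for $0<i<M$, so that $\kappa_M/M$ is the law of
$\abs{i-i'}$. Let $F$ be an internal function for $\phi$ as in
Fact~\ref{fact:loeb}.\ref{loeb:lift}. The integral of the last display is then the
standard part of
\[
  I(M)\coloneqq\Ex_{0\le i,j<M}\ \kappa_M(i)\,\kappa_M(j)
  \int F(\omega)F(S^i\omega)F(T^j\omega)F(S^iT^j\omega)\ d_N(d\omega).
\]
If the conclusion fails, there is a standard $\epsilon>0$ with $I(M)>\epsilon$ for
arbitrarily large $M\in\N$. By overspill, we may fix an infinite $M$ with
$I(M)>\epsilon$.

For $0\le m,n<M$ and $\omega=(u,v)$, let $i(\omega)$ and $j(\omega)$ be the
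residues in $[0,M)$ of $\abs u-m$ and $\abs v-n$ modulo $M$. For fixed $\omega$,
the map $(m,n)\mapsto(i(\omega),j(\omega))$ is a bijection. So $I(M)$ is the
average over $m,n$ of the integral of $F\cdot F_1\cdot F_2$, where
\begin{align*}
  F_1(\omega)&\coloneqq\kappa_M(j(\omega))\,F(T^{j(\omega)}\omega)\,
     F(S^{i(\omega)}T^{j(\omega)}\omega),\\
  F_2(\omega)&\coloneqq\kappa_M(i(\omega))\,F(S^{i(\omega)}\omega).
\end{align*}
Fix $m,n$ for which this integral exceeds $\epsilon$.

If $v$ is nonempty and $j(\omega)\ge2$, then $j(T\omega)=j(\omega)-1$ and
$i(T\omega)=i(\omega)$, whence $\abs{F_1(T\omega)-F_1(\omega)}\le2/M$. The
remaining $\omega$ have $d_N$-measure at most $2/M+2/N$. Therefore $\st\circ F_1$
is $T$-invariant almost everywhere, that is, $\mathcal A$-measurable. In the same
way, $\st\circ F_2$ is $\mathcal B$-measurable. Both are bounded by $2$, and by
Fact~\ref{fact:loeb}.\ref{loeb:int}
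\[
  \int\phi\cdot(\st\circ F_1)\cdot(\st\circ F_2)\,d\mu\ge\epsilon.
\]
This contradicts the assumption on $\phi$.
\end{proof}

\begin{pr}\label{pr:recurrence}
There is $d\in\N$ such that $\mu(E\cap U^{-d}E\cap T^{-d}E)>0$.
\end{pr}
\begin{proof}
Put $f\coloneqq1_E$, $\tilde f\coloneqq\Ex(f\mid\mathcal A\vee\mathcal B)$ and
$\gamma\coloneqq\delta/4$. Functions measurable with respect to finitely many sets
from $\mathcal A\cup\mathcal B$ are dense in $L^2(\mathcal A\vee\mathcal B)$. So
there are finite partitions $\mathcal A_0\subseteq\mathcal A$ and
$\mathcal B_0\subseteq\mathcal B$ such that, setting
\[
  f_0\coloneqq\Ex(f\mid\mathcal A_0\vee\mathcal B_0),\qquad
  e\coloneqq\abs{\tilde f-f_0},
\]
we have $\int e\,d\mu<\gamma^4$.

Let $\omega$ lie in the cells $A\in\mathcal A_0$ and $B\in\mathcal B_0$. Call
$\omega$ \emph{good} if the following hold at $\omega$.
\begin{enumerate}[label=(\roman*)]
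\item\label{g:one} $f_0\ge\gamma$.
\item\label{g:two} $P(f1_A)\ge\gamma\,P1_A$.
\item\label{g:three} $P(f1_B)\ge\gamma\,P1_B$.
\item\label{g:four} $Q(e1_{A\cap B})<\gamma^3\,Q1_{A\cap B}$.
\end{enumerate}

We first show that the good points have positive measure. The points of $E$ that
fail~\ref{g:one} have measure $\int_{\set{f_0<\gamma}}f_0\,d\mu\le\gamma$. The set
$D_A\coloneqq\set{P(f1_A)<\gamma P1_A}$ is $U$-invariant, so the points of $E$
that fail~\ref{g:two} have measure
\[
  \sum_A\int_{D_A}f1_A\,d\mu=\sum_A\int_{D_A}P(f1_A)\,d\mu
  \le\gamma\sum_A\int P1_A\,d\mu=\gamma.
\]
The same bound holds for~\ref{g:three}. The set
$D_{A,B}\coloneqq\set{Q(e1_{A\cap B})\ge\gamma^3Q1_{A\cap B}}$ lies in
$\mathcal A\cap\mathcal B$, so the points that fail~\ref{g:four} have measure
\[
  \sum_{A,B}\int_{D_{A,B}}Q1_{A\cap B}\,d\mu
  \le\gamma^{-3}\sum_{A,B}\int Q(e1_{A\cap B})\,d\mu
  =\gamma^{-3}\int e\,d\mu<\gamma.
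\]
As $\mu(E)\ge4\gamma$, we may fix cells $A,B$ such that the set $Z$ of good points
of $A\cap B$ has positive measure.

Now consider the averages
\[
  \Phi_M(\phi)(\omega)\coloneqq\Ex_{i,j\in[M]}\
  \phi(S^iT^j\omega)\,(f1_A)(U^{-i}\omega)\,(f1_B)(U^j\omega).
\]
Since $f\ge f_0-e+(f-\tilde f)$, we have
$\Phi_M(f)\ge\Phi_M(f_0)-\Phi_M(e)+\Phi_M(f-\tilde f)$. By~\eqref{eq:cells}, only
the terms with $S^iT^j\omega\in A\cap B$ contribute. On $A\cap B$ the function
$f_0$ is constant, and at least $\gamma$ by~\ref{g:one}. Hence, almost everywhere,
\[
  \Phi_M(f)\ge\gamma\,\Phi_M(1)
  -\Ex_{i,j\in[M]}\,(e1_{A\cap B})\circ S^iT^j+\Phi_M(f-\tilde f).
\]
By Fact~\ref{fact:met} and Lemma~\ref{lemma:box}, the right hand side converges in
$L^1$ to
\[
  \gamma\,P(f1_A)\,P(f1_B)-Q(e1_{A\cap B}).
\]
On $Z$, by~\ref{g:two}, \ref{g:three} and Lemma~\ref{lemma:cells}, this limit is
at least $\gamma^3Q1_{A\cap B}-Q(e1_{A\cap B})$, which is positive
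by~\ref{g:four}. So $\int_Z\Phi_M(f)\,d\mu>0$ for all large $M\in\N$.

In particular, there are $i,j\in\N$ such that $U^{-i}\omega$, $U^j\omega$ and
$S^iT^j\omega$ all lie in $E$ for a set of $\omega$ of positive measure. Put
$d\coloneqq i+j$ and $\omega'\coloneqq U^{-i}\omega$. By~\eqref{eq:relations},
these three points are $\omega'$, $U^d\omega'$ and $T^d\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:corners}]
Let $d$ be as in Proposition~\ref{pr:recurrence}. The internal set
$E\cap U^{-d}E\cap T^{-d}E$ has non-infinitesimal $d_N$-measure, and the pairs
whose second word has length at most $d$ contribute at most $d/N$ to it. So there
are $a,b\in[N]$ such that a pair of independent random words of lengths $a$ and
$d+b$ lies in this set with non-infinitesimal probability, in particular with
probability at least $1/N$.

Write such a pair as $(u,wv)$, with $\abs w=d$. Its images under $U^d$ and $T^d$
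are $(uw,v)$ and $(u,v)$. Thus $(\nu,E)$ is not a counterexample, a contradiction.
\end{proof}

\begin{rem}
Unlike the Corners Theorem, Theorem~\ref{athm:corners} has no naive analogue with
more coordinates. Over a large ordered alphabet with the uniform measure, the
triples $(u_1,u_2,u_3)$ whose first letters strictly increase have density close
to $1/6$. Yet for nonempty $w$ this set never contains both $(wu_1,u_2,u_3)$ and
$(u_1,u_2,wu_3)$. This is why, in Theorem~\ref{thm:absorbing}, all the $X_j$ are
given the same outer factors $L$ and $R$.
\end{rem}

\section{Groups that are far from commutative}\label{sec:groups}

To deduce Theorem~\ref{athm:groups} from Proposition~\ref{pr:distinct}, we have to
verify Definition~\ref{def:far}. We use a theorem of B.~H.~Neumann~\cite{BHN}.

\begin{fact}\label{fact:bfc}
If the conjugacy classes of a group are finite and of bounded size, then its
commutator subgroup is finite.
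\end{fact}

The following is a weak form of a result of Tointon~\cite{tointon}, with a short
proof included for completeness.

\begin{lemma}\label{lemma:index}
Let $H$ be a finitely generated group and $m\in\N$. There is a random element
$\zeta$ of $H$ such that $\Prob(\zeta\in gC)\le2/m$ for all $g\in H$ and all
subgroups $C$ of index greater than $m$, possibly infinite.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite nonempty symmetric generating set and
$n\coloneqq2\abs\Sigma m^4$. Let $\zeta$ be a product of $n$ independent steps,
each equal to $1$ with probability $1/2$, and uniform on $\Sigma$ otherwise.

The transition operator $\Pi$ of this walk on $\ell^2(H/C)$ is self-adjoint, with
spectrum in $[0,1]$, and the law of $\zeta C$ is $p=\Pi^n1_{\set C}$. Therefore
\[
  \frac1{4\abs\Sigma}\sum_{s\in\Sigma}\sum_{x\in H/C}\bigl(p(sx)-p(x)\bigr)^2
  =\langle(1-\Pi)p,p\rangle
  \le\max_{0\le\lambda\le1}(1-\lambda)\lambda^{2n}\le\frac1{2n}.
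\]
So the values of $p$ at adjacent vertices of the Schreier graph differ by at most
$1/m^2$. This graph is connected and has more than $m$ vertices, hence at least
$m$ vertices lie within distance $m$ of any given $x$. It follows that
$1\ge m\,(p(x)-1/m)$, that is, $p(x)\le2/m$.
\end{proof}

\begin{pr}\label{pr:far}
If no subgroup of finite index of a group $G$ has finite commutator subgroup, then
$G$ is far from commutative.
\end{pr}
\begin{proof}
Fix $m\in\N$, and let $F$ be the set of elements of $G$ with at most $m^2$
conjugates. It is symmetric and contains $1$. We claim that there are
$g_1,\ldots,g_m\in G$ with $g_ig_j\inverse\notin F$ for all $i\ne j$.

Otherwise, a maximal family $g_1,\ldots,g_\ell$ with this property satisfies
$G=\bigcup_{i\le\ell}Fg_i$. The subgroup $G_0$ of elements with finitely many
conjugates contains $F$, so it has finite index. Each element of $G_0$ has the
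form $fg_i$ with $f\in F$, and then $g_i\in G_0$. So the conjugacy classes of
$G_0$ have bounded size, and Fact~\ref{fact:bfc} contradicts the hypothesis. This
proves the claim.

Let $H$ be a finitely generated subgroup containing the $g_i$, in which each
$g_ig_j\inverse$ with $i\ne j$ still has more than $m^2$ conjugates. Let $\zeta$
be as in Lemma~\ref{lemma:index}, let $I$ be uniform on $[m]$ and independent of
$\zeta$, and let $\theta$ be the law of $g_I\zeta$. The $g_i$ are distinct, so
every point has measure at most $1/m$.

Fix $a,b,a',b'\in H$, and let $\xi=g_I\zeta$ and $\xi'=g_{I'}\zeta'$ be
independent. For each value of $\zeta$, at most one of the elements $ag_i\zeta b$
has at most $m$ conjugates in $H$. Indeed, if two did, their quotient
$ag_ig_j\inverse a\inverse$ would have at most $m^2$. Hence, outside an event of
probability at most $1/m$, the centraliser $C$ of $a\xi b$ in $H$ has index
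greater than $m$.

Condition on such a value of $\xi$, and on $I'$. We have $a'\xi'b'\in C$ if and
only if $\zeta'$ lies in a certain left coset of $b'C(b')\inverse$, which has
probability at most $2/m$. So $a\xi b$ and $a'\xi'b'$ commute with probability at
most $3/m$, and $m$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:groups}]
The implication \ref{a:alg}$\,\Rightarrow\,$\ref{a:many} follows from
Propositions~\ref{pr:far} and~\ref{pr:distinct}, and
\ref{a:many}$\,\Rightarrow\,$\ref{a:two} is the case $k=2$.

For \ref{a:two}$\,\Rightarrow\,$\ref{a:alg}, suppose that $H$ has finite index and
finite commutator subgroup $H'$. Replacing $H$ by the intersection of its
conjugates, we may assume that it is normal. Number the elements of each left
coset of $H'$ from $1$ to $\abs{H'}$, and colour each $g\in G$ by its number
together with $gH$. If $x,y,xy,yx$ have the same colour, then $xH=yH=xyH$, so
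$x,y\in H$. Hence $xy$ and $yx$ lie in the same coset of $H'$ and, having the same
number, they are equal.
\end{proof}

\section{Open problems}\label{sec:open}

Our construction does not reach longer products. To absorb $X_0$ into $X_1X_2$ in
the proof of Theorem~\ref{thm:absorbing}, one would have to add
to~\eqref{eq:vector} a middle factor $y_1\pi(uv)y_2$, which changes from one point
of the corner to another.

\begin{question}
Does every finite colouring of a non-abelian free group admit pairwise
non-commuting $x,y,z$ such that all fifteen products of one, two or three of them,
without repetitions and in any order, have the same colour? What about more than
three elements?
\end{question}

The proof of Theorem~\ref{athm:corners} is by compactness, and gives no estimate.

\begin{problem}
Find bounds for $N$ in Theorem~\ref{athm:corners}, and for the length of the words
in Corollary~\ref{aco:words}.
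\end{problem}

Finally, for groups the sufficient condition in Proposition~\ref{pr:distinct} is
also necessary.

\begin{question}
If every finite colouring of a cancellative monoid has monochromatic $x,y,xy,yx$
with $xy\ne yx$, must the monoid be far from commutative?
\end{question}

\end{document}
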